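# A linear-estimation proof of the Tekin–Yener bound for the Gaussian multiple-access wire-tap channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Tekin and Yener (2006) is an outer bound for the Gaussian multiple-access wire-tap channel under collective secrecy constraints. Its known proof rests on the multidimensional entropy power inequality. We give a short proof from first principles, by computing the error of a linear estimate made from the wire-tapper's signal. In the key step, interference and noise enter only through their second moment. We also treat the companion achievability theorem. We prove its perfect-secrecy case and the sum capacity, show by a counterexample that it fails in general for partial secrecy, and prove a corrected version.

## 1. The theorem and its history

### Setting

Users $j\in\mathcal K=\{1,\dots,K\}$ have independent uniform messages $W_j$. Using arbitrary private randomness, user $j$ encodes $W_j$ as $X_j\in\mathbb R^n$ with $\mathbb E|X_j|^2\le nP_j$, where $P_j>0$. The receiver and the wire-tapper see, respectively,

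$$Y=\sum_{j}X_j+N_1,\qquad Z=Y+N_2 .$$

The noises are white Gaussian with variances $a=\sigma_1^2>0$ and $b=\sigma_2^2>0$. They are independent of each other and of everything else.

A subscript $S\subseteq\mathcal K$ denotes a sum for numbers, as in $P_S$, and a tuple for random variables, as in $X_S$. Logarithms are to base 2. Put $C(x)=\frac12\log(1+x)$, $B_S=P_{S^c}+a+b$, and

$$f(S)=C\Big(\frac{P_S}{a}\Big),\qquad w(S)=C\Big(\frac{P_S}{a+b}\Big),\qquad g(S)=C\Big(\frac{P_S}{B_S}\Big)=w(\mathcal K)-w(S^c).$$

The entropy power of $X_j$ is $\nu_j=2^{2h(X_j)/n}/(2\pi e)$, where $h$ is differential entropy. If $X_j$ has no density, as with a finite codebook, then $\nu_j=0$.

Fix $\delta\in[0,1]$. A sequence of codes with $n\to\infty$ *achieves* $R\ge0$ if the receiver's error probability $P_e$ tends to zero, $\liminf H(W_j)/n\ge R_j$ for each $j$, and

$$H(W_S|Z)\ge\delta H(W_S)-o(n)\qquad\text{for all }S.\tag{1}$$

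In [1] there is no $o(n)$ term, and each codeword obeys the power constraint. Our weaker requirements only strengthen the outer bound.

**Theorem 1** (Tekin–Yener [1], Theorem 1 and its two corollaries). *If a sequence of codes achieves $R$, then for every $S\subseteq\mathcal K$,*

$$R_S\le f(S),\qquad \delta R_S\le f(S)-C\Big(\frac{\limsup_n\nu_S}{B_S}\Big).\tag{2}$$

*Moreover,*

$$\delta R_{\mathcal K}\le f(\mathcal K)-w(\mathcal K).\tag{3}$$

*For Gaussian inputs, meaning as in [1] that $\nu_j=P_j$, the second bound in (2) reads $\delta R_S\le f(S)-g(S)$.*

### The best previous proof

The proof in [1] uses the entropy power inequality (EPI) twice. For (2), it applies the EPI to the inputs in $S$ together with the remaining interference and noise. For (3), it uses an EPI-based lemma of Leung-Yan-Cheong and Hellman [3] and a monotonicity argument. The journal version [2] keeps only the sum-rate converse. I know of no other proof of (2).

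The simplest complete route I know is therefore [1] combined with Rioul's proof of the EPI [4, 5]. That proof passes to Lieb's equivalent form of the inequality. It reduces to continuous positive densities by Gaussian smoothing and a continuity theorem for entropy. It then transports every summand from a Gaussian and rotates.

### What is new

The difficulty in Theorem 1 is a lower bound on the leakage $I(X_S;Z)$. We construct a function $V$ of $X_S$ that has large entropy and is close to a scalar multiple of $Z$. This simplifies the proof in three ways.

- The interference is not transported, and neither its entropy nor that of $Z$ is estimated. Only its second moment is used.
- There is no smoothing, limiting argument, or passage between equivalent inequalities.
- The same linear-estimation inequality gives both (2) and (3).

The resulting Lemma 2 is also more general than the step it replaces. It does not need the noise to be independent of the inputs, whereas the EPI argument does.

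The comparison is between complete proofs. A reader who grants the EPI can quickly deduce the independent-noise case of Lemma 2, as [1] does. Here that work is carried out rather than cited.

Several ingredients are borrowed. Triangular maps are due to Rosenblatt and Knothe [6, 7]. Combining them with conditioning on Gaussian residuals is Rioul's idea. Linear estimation is the standard way to handle Gaussian inputs in worst-case noise [8], and its use for bounds like (3) is known [9]. The reduction by Fano's inequality is the usual one, as in [1]. The new step is the choice and use of $V$.

Section 5 treats achievability and is not needed for Theorem 1.

## 2. Two elementary tools

**Linear estimation.** Conditioning reduces entropy, and the Gaussian maximizes entropy for a given second moment. So for any scalar $c$,

$$h(V|Z)\le h(V-cZ)\le\frac n2\log\Big(\frac{2\pi e}{n}\,\mathbb E|V-cZ|^2\Big).\tag{4}$$

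**Change of variables.** Call a Borel map $F:\mathbb R^n\to\mathbb R^n$ *triangular* if $F_i(x)$ depends only on $x_1,\dots,x_i$ and is strictly increasing in $x_i$. Such a map is injective, and its diagonal derivatives $\partial_iF_i$ exist almost everywhere.

Let $G$ be white Gaussian with positive variance. Every $X$ with a density has the law of $F(G)$ for some triangular $F$. To see this, let $F_i(x)$ be the quantile, at level $\Pr(G_i\le x_i)$, of the $i$th coordinate of $X$ given that its earlier coordinates equal $F_1(x),\dots,F_{i-1}(x)$. Taking $G=F^{-1}(X)$, we may assume that $X=F(G)$ and that $G$ is a function of $X$.

If $F$ is triangular and $F(G)$ has a density and a finite second moment, then

$$h(F(G))=h(G)+\mathbb E\sum_{i=1}^n\log\partial_iF_i(G).\tag{5}$$

The density exists automatically if each $F_i(x)-x_i$ is nondecreasing in $x_i$.

Neither assertion needs smoothness. For $n=1$, let $p,q$ be the densities of $G,F(G)$, and let $\Phi,Q$ be their distribution functions. Then $Q\circ F=\Phi$. Almost surely, $F$ is differentiable at $G$ and $Q'=q$ at $F(G)$, so $q(F(G))F'(G)=p(G)$. If $F(x)-x$ is nondecreasing, then $F^{-1}$ is Lipschitz and preserves null sets, so $F(G)$ has a density.

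For general $n$, apply this to each coordinate conditionally on the earlier ones. This is legitimate because the first $i-1$ coordinates of $G$ and of $F(G)$ determine each other. Multiplying gives $q(F(G))\prod_i\partial_iF_i(G)=p(G)$ almost surely, and taking expected logarithms gives (5).

## 3. The leakage bound

**Lemma 2.** *Let $X_1,\dots,X_k\in\mathbb R^n$ be independent, with finite second moments and entropy powers $\nu_j$. Put $X=(X_1,\dots,X_k)$ and $\nu=\sum_j\nu_j$. Let $Z=\sum_jX_j+T$, where $\mathbb E[T|X]=0$ and $\mathbb E|T|^2\le nB$ with $B>0$. Then*

$$I(X;Z)\ge nC(\nu/B).$$

*Proof.* Discard any $X_j$ with $\nu_j=0$ and subtract it from $Z$. By independence and the chain rule, this does not increase $I(X;Z)$. If no input remains, there is nothing to prove.

Write $X_j=F_j(G_j)$, with $F_j$ triangular and $G_j\sim\mathcal N(0,\nu_jI_n)$ a function of $X_j$. Set

$$G=\sum_jG_j\sim\mathcal N(0,\nu I_n),\qquad c=\frac\nu B,\qquad V=G+c\sum_jX_j .$$

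*Step 1: $V$ is close to $cZ$.* We have $V-cZ=G-cT$. Since $G$ is a function of $X$, it is uncorrelated with $T$. Thus $\mathbb E|V-cZ|^2\le n(\nu+c^2B)=n\nu(1+c)$, and (4) gives

$$h(V|Z)\le h(G)+\frac n2\log(1+c).\tag{6}$$

*Step 2: $V$ has large entropy.* Let $D_{ji}$ be the $i$th diagonal derivative of $F_j$ at $G_j$. Since $h(X_j)=h(G_j)$, formula (5) gives $\mathbb E\sum_i\log D_{ji}=0$.

Put $\theta_j=\nu_j/\nu$. The residuals $\rho_j=G_j-\theta_jG$ are jointly Gaussian with $G$ and uncorrelated with it, so $\rho=(\rho_j)$ is independent of $G$. For fixed $\rho$,

$$V=G+c\sum_jF_j(\theta_jG+\rho_j)$$

is $G$ plus a triangular function of $G$. By (5) and concavity of the logarithm,

$$\begin{aligned}
h(V)\ge h(V|\rho)&=h(G)+\mathbb E\sum_i\log\Big(1+c\sum_j\theta_jD_{ji}\Big)\\
&\ge h(G)+n\log(1+c)+\frac c{1+c}\sum_j\theta_j\,\mathbb E\sum_i\log D_{ji}\\
&=h(G)+n\log(1+c).
\end{aligned}$$

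Since $V$ is a function of $X$, subtracting (6) gives

$$I(X;Z)\ge I(V;Z)=h(V)-h(V|Z)\ge\frac n2\log(1+c).\qquad\blacksquare$$

## 4. Proof of Theorem 1

Centering the inputs changes no information quantity and increases no power, so assume they are centered. Fano's inequality gives $H(W_{\mathcal K}|Y)\le\varphi$, where $\varphi=1+P_eH(W_{\mathcal K})$.

By data processing and the maximum-entropy bound,

$$I(X_S;Y)\le h\Big(\sum_{j\in S}X_j+N_1\Big)-h(N_1)\le nf(S).\tag{7}$$

Hence $H(W_S)\le nf(S)+\varphi$. Taking $S=\mathcal K$ shows that $\varphi=o(n)$, and $R_S\le f(S)$ follows.

Next,

$$H(W_S|Z)\le I(W_S;Y|Z)+\varphi\le I(X_S;Y|Z)+o(n).\tag{8}$$

By (1), it remains to bound $I(X_S;Y|Z)$.

For (2), use the Markov chain $X_S\to Y\to Z$, inequality (7), and Lemma 2 with $T=\sum_{j\notin S}X_j+N_1+N_2$:

$$I(X_S;Y|Z)=I(X_S;Y)-I(X_S;Z)\le nf(S)-nC(\nu_S/B_S).$$

For (3), put $v=P_{\mathcal K}+a$ and $c=v/(v+b)$. Then $Y-cZ=(1-c)Y-cN_2$ has second moment at most $nvb/(v+b)$. By (4),

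$$\begin{aligned}
I(X_{\mathcal K};Y|Z)&=h(Y|Z)-h(N_1|N_1+N_2)\\
&\le\frac n2\log\frac{vb}{v+b}-\frac n2\log\frac{ab}{a+b}=n\big[f(\mathcal K)-w(\mathcal K)\big].
\end{aligned}\tag{9}$$

This completes the proof. $\blacksquare$

## 5. The companion achievability theorem

Theorem 2 of [1], repeated in [2], asserts that $R\ge0$ is achievable whenever

$$R_S\le f(S)\quad\text{and}\quad\delta R_S\le f(S)-g(S)\qquad\text{for all }S.\tag{10}$$

Its proof assumes that suitable randomization rates exist. Xu, Caire and Pan [10] showed that the analogous step fails in a later paper of Tekin and Yener. They gave a corrected region for discrete channels, which Xu, Wong and Caire [11] proved for $K$ users by Fourier–Motzkin elimination and induction. In our setting that region reads

$$\delta R_A+R_{S\setminus A}\le f(S)-g(A)\qquad\text{for all }A\subseteq S\subseteq\mathcal K.\tag{11}$$

The conditions (10) are the cases $A=\varnothing$ and $A=S$.

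**Theorem 3.**

1. *Every $R\ge0$ satisfying (11) is achievable with random Gaussian codebooks. For $\delta=1$ this is the whole region (10). For every $\delta$, the sum-rate bound of Theorem 1 is attained.*
2. *Every achievable $R$ satisfies (11) for $S=\mathcal K$. In particular, (10) can contain points that no sequence of codes achieves.*
3. *If $P_j\ge b$ for all $j$, then (11) is the exact capacity region.*

I have not found parts 2 and 3 in the literature. In part 1 we replace elimination by the classical greedy and separation argument for submodular functions [12]. Submodular separation has been used for a related secrecy problem in [13]. The coding step is the usual wire-tap argument, as in [1].

Let $\mathcal B(f)$ be the set of $t\ge0$ with $t_S\le f(S)$ for all $S$ and $t_{\mathcal K}=f(\mathcal K)$. Define $\mathcal B(w)$ likewise. Like [1], we use the ordinary Gaussian multiple-access coding theorem [14, §15.3]:

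> Let $t\in\mathcal B(f)$ and $0<\varepsilon<1$, and take each $P_j'<P_j$ sufficiently close to $P_j$. Give user $j$ a codebook of $2^{\lfloor(1-\varepsilon)nt_j\rfloor}$ words with independent $\mathcal N(0,P_j')$ entries, replacing words of energy above $nP_j$ by zero. Then the expected error probability in noise of variance $a$ tends to zero. The same holds for $\mathcal B(w)$ in noise of variance $a+b$.

### Proof of part 1

*Choosing the rates.* We claim that (11) provides $t\in\mathcal B(f)$ and $r\in\mathcal B(w)$ with

$$R\le t,\qquad\delta R\le t-r.\tag{12}$$

The pairs of vectors dominated by some $(t,t-r)$ form a closed, convex, downward-closed set. By separation, it suffices to find, for each pair of vectors $\alpha,\beta\ge0$, some $t,r$ with

$$\alpha\cdot R+\delta\,\beta\cdot R\le(\alpha+\beta)\cdot t-\beta\cdot r.\tag{13}$$

For any chain of sets, some $t\in\mathcal B(f)$ has $t_S=f(S)$ on the whole chain. To construct it, order the users so that the sets are initial segments, and let the $t_j$ be the successive increments of $f$. Concavity of $C$ gives $t_S\le f(S)$ for every $S$. The same construction works for $w$.

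For $u\ge0$, let $S_u=\{j:\alpha_j+\beta_j>u\}$ and $A_u=\{j:\beta_j>u\}\subseteq S_u$. Choose $t$ for the chain $(S_u)$ and $r$ for the chain $(A_u^c)$. Then $r_{A_u}=g(A_u)$, so (11) gives

$$\delta R_{A_u}+R_{S_u\setminus A_u}\le t_{S_u}-r_{A_u}.$$

Integrating over $u\ge0$ gives (13), which proves the claim.

*Coding.* Take the random codebooks for $t$. Split user $j$'s uniform binary index into a head $M_j'$ and a tail $M_j''$, where the tail has $\lfloor(1-\varepsilon)nr_j\rfloor$ bits. This is possible because $r\le t$.

By the coding theorem, the receiver can decode all the indices, and the wire-tapper can decode the tails when given the heads. Fix codebooks for which both error probabilities vanish, and let $\varepsilon\to0$ slowly with $n$. The analogue of (7) for $Z$ and Fano's inequality give

$$I(M';Z)=I(M',M'';Z)-I(M'';Z|M')\le nw(\mathcal K)-nr_{\mathcal K}+o(n)=o(n).$$

Fix $0<\eta<1$. Let $W_j$ be the first $\lfloor(1-\eta)nR_j\rfloor$ bits of the index, and let the other bits be private randomness. By (12), this fits for large $n$, and $W_j$ shares at least $\min\{1-\eta,\delta\}\,nR_j-o(n)$ bits with $M_j'$. Therefore

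$$H(W_S|Z)\ge\min\Big\{1,\frac\delta{1-\eta}\Big\}H(W_S)-o(n).$$

Letting $\eta\to0$ slowly achieves $R$.

For $0<\delta<1$ the coefficient exceeds $\delta$, so these codes can be taken to satisfy (1) without the $o(n)$ term. For $\delta=1$ that term is unavoidable at positive rates, and the proof in [1] also incurs it. Indeed, if $Z=Y+N_2$ were independent of the messages, dividing characteristic functions would show that $Y$ is too.

*The two special cases.* For $\delta=1$, (10) implies (11) because $g(A)\le g(S)$.

For the sum rate, put $\lambda_j=P_j/P_{\mathcal K}$. By concavity, $t=f(\mathcal K)\lambda$ lies in $\mathcal B(f)$ and $r=w(\mathcal K)\lambda$ lies in $\mathcal B(w)$. Then (12) holds for

$$R=\min\Big\{f(\mathcal K),\frac{f(\mathcal K)-w(\mathcal K)}\delta\Big\}\lambda,$$

where the second term is omitted if $\delta=0$. $\blacksquare$

### Proof of part 2

As in (7), $I(W_{A^c};W_A,Z)\le nw(A^c)$. Combining this with (8) and (9),

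$$\begin{aligned}
H(W_A|Z)+H(W_{A^c})&=H(W_{\mathcal K}|Z)+I(W_{A^c};W_A,Z)\\
&\le n\big[f(\mathcal K)-w(\mathcal K)+w(A^c)\big]+o(n).
\end{aligned}$$

By (1),

$$\delta R_A+R_{A^c}\le f(\mathcal K)-g(A).\tag{14}$$

Now take the channel of Figure 2 in [1], with $P_1=10$, $P_2=5$, $a=1$ and $b=2$. Let $\delta=2/5$ and $R=(1/2,\,5/4)$. All the conditions (10) hold strictly:

| $S$ | $R_S$ | $f(S)$ | $\delta R_S$ | $f(S)-g(S)$ |
|---|---|---|---|---|
| $\{1\}$ | 0.5 | 1.729… | 0.2 | 1.144… |
| $\{2\}$ | 1.25 | 1.292… | 0.5 | 1.057… |
| $\{1,2\}$ | 1.75 | 2 | 0.7 | 0.707… |

But (14) with $A=\{1\}$ would require $1.45\le\log(8/3)=1.415\ldots$, so this point is not achievable. $\blacksquare$

### Proof of part 3

By part 1, we need only show that every achievable $R$ satisfies (11). The case $A=\varnothing$ is in Theorem 1. Otherwise $P_A\ge b$. With $A'=A\cup S^c$, this gives

$$f(\mathcal K)-f(S)=C\Big(\frac{P_{S^c}}{P_S+a}\Big)\le C\Big(\frac{P_{S^c}}{P_{S\setminus A}+a+b}\Big)=g(A')-g(A).$$

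Applying (14) to $A'$ yields

$$\delta R_A+R_{S\setminus A}\le f(\mathcal K)-g(A')\le f(S)-g(A).\qquad\blacksquare$$
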